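# Maxwell's equations in periodic perfect conductors of arbitrary topology: effective system and sharp convergence rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We homogenize the time-harmonic Maxwell equations for a bounded sample of an arbitrary periodic Lipschitz perfect conductor. The limit system, including its interface conditions, is obtained without any topological hypothesis. In general it has more unknowns than Maxwell's equations. At complex frequencies we prove uniqueness, strong convergence and algebraic error estimates. For piecewise $H^1$ limits, the error is $O(\eta^{1/4})$ for every microstructure of period $\eta$. It is $O(\eta^{1/2})$ if one component of the conductor carries all conducting directions. For convex samples at imaginary frequency, these bounds need no regularity assumption. Both exponents are optimal.

## 1. Introduction

Let $\mathbb T=\mathbb R^3/\mathbb Z^3$. We identify sets and functions on $\mathbb T$ with their periodic lifts and write $\langle\cdot\rangle$ for the mean over $\mathbb T$. Let $\Sigma\subset\mathbb T$ be open with Lipschitz boundary. Assume that $\Sigma$ and $Y=\mathbb T\setminus\overline\Sigma$ are nonempty; neither has to be connected.

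Let $\Omega\subset\mathbb R^3$ be open and let $R\Subset\Omega$ be a bounded Lipschitz domain. The metal is any closed set $\Sigma_\eta$ such that, for a fixed $L_0>0$,
$$\eta\overline\Sigma\cap\{x:\operatorname{dist}(x,R^c)\ge L_0\eta\}\subset\Sigma_\eta\subset\eta\overline\Sigma\cap\overline R .$$
This includes the union of whole cells used in [SU]. With $\Omega_\eta=\Omega\setminus\Sigma_\eta$, we study
$$\operatorname{curl}E_\eta=H_\eta\ \text{ in }\Omega,\qquad \operatorname{curl}H_\eta=zE_\eta+f\ \text{ in }\Omega_\eta,\qquad E_\eta=H_\eta=0\ \text{ on }\Sigma_\eta .\tag{1}$$
Here $z=\omega^2\varepsilon_0\mu_0$, and $H_\eta$ is $i\omega\mu_0$ times the magnetic field.

### Previous results

Schweizer and Urban [SU] derived a degenerate Maxwell system for the weak limits of (1). They assume that the solutions are bounded in $L^2$. They also assume that $Y$ is a *simple Helmholtz domain*: every curl-free field on $Y$ is a gradient plus a constant. They prove uniqueness for the limit in an absorbing medium, when $R$ is a cuboid and the fields are piecewise $H^1$.

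Transmission coefficients for this system were computed in [OSUV], and the geometric average used in it was extended to more general inclusions in [PSU]. Split rings are treated in [LS], and conductors concentrating on a surface in [SW1, SW2].

For bounded, uniformly positive periodic coefficients in a $C^{1,1}$ domain, Suslina [Su] proved operator estimates of order $\eta^{1/2}$. That setting excludes perfect conductors. I know of no error estimate for (1) in the geometries of [SU].

In the physics literature, multicomponent effective fields for interlaced networks appear in [SSF]. Additional boundary conditions for wire media appear in [Si], and the anomalously large refractive index of crossed wires in [SF].

### What is new

1. We derive the effective system and its interface conditions for every Lipschitz $\Sigma$ (Theorem 2).
2. For $z\notin[0,\infty)$ we prove uniqueness and strong convergence for every Lipschitz $R$, with no regularity assumption (Theorem 2).
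3. We prove convergence rates for all these geometries (Theorem 3).
4. We prove matching lower bounds. In particular, the familiar rate $\eta^{1/2}$ is false for crossed wires, where the exact rate can be $\eta^{1/4}$ (Theorem 4).

For $z>0$ we keep the boundedness assumption of [SU] and claim no rate.

## 2. Results

Fields are complex valued, real subspaces are complexified without change of notation, and $a\cdot b$ is bilinear. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ products and norms, and $P_X$ for the orthogonal projection onto $X$. The space $H_0(\operatorname{curl},O)$ is the closure of $C_c^\infty(O)$ in $H(\operatorname{curl},O)$.

### The cell spaces

Define subspaces of $L^2(\mathbb T;\mathbb C^3)$ by
$$\begin{aligned}
\mathcal E&=\{e:\ e=0\text{ in }\Sigma,\ \operatorname{curl}e=0\text{ in }\mathbb T,\ \operatorname{div}e=0\text{ in }Y\},\\
\mathcal H&=\{h:\ h=0\text{ in }\Sigma,\ \operatorname{div}h=0\text{ in }\mathbb T,\ \operatorname{curl}h=0\text{ in }Y\}.
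\end{aligned}$$
Let $\Sigma_1,\dots,\Sigma_N$ be the components of $\Sigma$ in $\mathbb T$. A loop in $\Sigma_i$ lifts to a path whose displacement lies in $\mathbb Z^3$. Let $V_i$ be the span of these displacements, and put
$$\pi_i=P_{V_i},\qquad V=\sum_iV_i,\qquad W=\operatorname{span}\{\xi\times E:\xi\in\mathbb R^3,\ E\in V^\perp\}.$$

**Proposition 1.** *There are an isomorphism $\mathsf e:V^\perp\times\{c\in\mathbb C^N:c_1=0\}\to\mathcal E$ and a linear map $\mathsf b:W\times\prod_iV_i\to\mathcal H$, given by (6) below, such that*
$$\langle\mathsf e(E,c)\rangle=E,\qquad\langle\mathsf b(B,g)\rangle=B,\qquad P_{\mathcal H}\big(\xi\times\mathsf e(E,c)\big)=\mathsf b\big(\xi\times E,(c_i\pi_i\xi)_i\big),$$
$$\ker\mathsf b=\{(0,(\pi_ia)_i):a\in\mathbb C^3\}.$$

Thus $\dim\mathcal E=N+2-\dim V$. The arXiv version of [SU] counts coordinate directions instead. That count is valid only when $N=1$ and $V$ is a coordinate subspace. For example, $\dim\mathcal E=4$ for two balls per cell, and $\dim\mathcal E=2$ for a wire in direction $(1,1,0)$.

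### The effective system

Let $\mathbf E\subset L^2(\Omega\times\mathbb T)$ consist of the fields $e$ such that $e(x,\cdot)\in\mathcal E$ for $x\in R$ and $e(x,\cdot)$ is constant for $x\notin R$. Define $\mathbf H$ in the same way from $\mathcal H$. Put
$$\mathbf D=\{e\in\mathbf E:\ \langle e\rangle\in H(\operatorname{curl},\Omega),\ \ P_{\mathcal H}\operatorname{curl}_xe\in L^2(R;\mathcal H)\},$$
$$\mathcal Ce=P_{\mathcal H}\operatorname{curl}_xe\ \text{ in }R,\qquad\mathcal Ce=\operatorname{curl}\langle e\rangle\ \text{ in }\Omega\setminus R .$$
Let $\mathbf D_c$ consist of the elements of $\mathbf D$ with compact support in $\Omega$, and $\mathbf D_0$ of those with $\langle e\rangle\in H_0(\operatorname{curl},\Omega)$. The effective problem is
$$e\in\mathbf D,\qquad h=\mathcal Ce,\qquad(h,\mathcal C\psi)=(ze+f,\psi)\quad\text{for all }\psi\in\mathbf D_c.\tag{2}$$

To write it in macroscopic variables, let $E=\langle e\rangle$. By Proposition 1, in $R$ we have
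$$E\in V^\perp,\qquad e=\mathsf e(E,c),\qquad h=\mathsf b\big(\operatorname{curl}E,(\pi_i\nabla c_i)_i\big).$$
In $R$ define $D\in V^\perp$, $q_i\in\mathbb C$, $\hat H\in W$ and $J_i\in V_i$ by
$$\langle e\cdot\mathsf e(E',c')\rangle=D\cdot E'+\sum_{i\ge2}q_ic_i',\qquad\langle h\cdot\mathsf b(B,g)\rangle=\hat H\cdot B+\sum_iJ_i\cdot g_i$$
for all $E',c',B,g$. Outside $R$ put $D=E$, $\hat H=h$, $q_i=0$ and $J_i=0$.

**Theorem 2.** *Let $z\ne0$ and $f\in L^2(\Omega)$.*

*(a) Every $L^2$-bounded sequence of solutions of (1) has a subsequence that two-scale converges to a solution $(e,h)$ of (2).*

*(b) The last equation of (2) is equivalent to the distributional system*
$$\begin{aligned}
\operatorname{curl}\hat H&=zE+f&&\text{in }\Omega\setminus\overline R,\\
P_{V^\perp}(\operatorname{curl}\hat H-zD-f)&=0&&\text{in }\Omega,\\
-\operatorname{div}J_i&=zq_i&&\text{in }\Omega,\quad i\ge2 .
\end{aligned}\tag{3}$$

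*(c) If $z\notin[0,\infty)$, then (1) has a unique solution with $E_\eta\in H_0(\operatorname{curl},\Omega_\eta)$, and (2) has a unique solution with $e\in\mathbf D_0$. The whole family two-scale converges, and $\|E_\eta\|\to\|e\|$, $\|H_\eta\|\to\|h\|$.*

The last line of (3) holds across $\partial R$. It therefore contains the additional boundary conditions $J_i\cdot\nu=0$, where $\nu$ is the outer normal.

By the formula for $\ker\mathsf b$ we have $\sum J_i=0$. So the currents lie in a space of dimension $\kappa=\sum\dim V_i-\dim V$.

If $\kappa=0$, then $J=0$ and $q=0$, and $c$ is a linear function of $E$. Hence $D=\varepsilon_{\rm eff}E$ and $\operatorname{curl}E=\mu_{\rm eff}\hat H$ in $R$, with matrices that are positive definite on $V^\perp$ and $W$ respectively. This is a system of the type found in [SU], now without the Helmholtz hypothesis.

If $\kappa>0$, further differential equations remain. For instance, if all $V_i=\mathbb R^3$, then $E=0$ in $R$ and $c$ solves a Neumann problem for an elliptic system of $N-1$ equations.

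### Rates

Call $\Sigma$ *dominated* if $V_i=V$ for some $i$, and in that case label this component $i=1$. Every $\Sigma$ that is connected in $\mathbb T$ is dominated, and so are all the examples in [SU]. Put
$$\beta=1\ \text{ if }\Sigma\text{ is dominated},\qquad\beta=\tfrac12\ \text{ otherwise}.$$

We reconstruct oscillating fields by Steklov smoothing, as in [ZP]:
$$S_\eta u(x)=\int_{[0,1]^3}u(x+\eta r,x/\eta)\,dr .$$
Jensen's inequality and a change of variables give $\|S_\eta u\|\le\|u\|$. For the solutions in Theorem 2(c), set
$$\operatorname{Err}(\eta)=\|E_\eta-1_{R^c}e-S_\eta(1_Re)\|_{L^2(\Omega)}+\|H_\eta-1_{R^c}h-S_\eta(1_Rh)\|_{L^2(\Omega)} .$$

For $u\in L^2(\mathbb R^3\times\mathbb T)$ let $\omega_u(\delta)=\sup_{|t|<\delta}\|u(\cdot+t,\cdot)-u\|$. Write $u\in B^s$ if $\omega_u(\delta)\le C\delta^s$. Write $u\in B^s_{\rm loc}$ if $\phi u\in B^s$ for all $\phi\in C_c^\infty(\Omega)$. Fields that are $H^1$ in $x$ on each side of $\partial R$ belong to $B^{1/2}_{\rm loc}$.

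**Theorem 3.** *Let $z\notin[0,\infty)$ and $f\in L^2(\Omega)\cap H^1_{\rm loc}(\Omega)$. The following hold for small $\eta$, with $C$ independent of $\eta$.*

*(a) If $e,h\in B^s_{\rm loc}$ with $0<s\le\frac12$, then $\operatorname{Err}(\eta)\le C\eta^{\beta s}$.*

*(b) With no regularity assumption, $\operatorname{Err}(\eta)\le C\eta^\alpha$ for some $\alpha>0$ independent of $f$.*

*(c) Suppose that $R$ is star-shaped with respect to a ball, for example convex. If $z<0$, then $\operatorname{Err}(\eta)\le C\eta^{\beta/2}$. For other $z$, with $\arg z\in(-\pi,\pi)$, statement (b) holds for every $\alpha<\beta|\arg z|/(2\pi)$.*

**Theorem 4.** *Let $R$ be a ball and $z\notin[0,\infty)$. There is $f\in C_c^\infty(\Omega)$ such that, for every admissible choice of $\Sigma_\eta$:*

*(a) if $\Sigma$ is connected and $V=\mathbb R^3$, then $\operatorname{Err}(\eta)\asymp\eta^{1/2}$;*

*(b) if $\Sigma$ consists of three disjoint straight wires, one parallel to each axis, then $\operatorname{Err}(\eta)\asymp\eta^{1/4}$.*

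Thus Theorem 3(a) with $s=\frac12$ and Theorem 3(c) with $z<0$ are sharp in both classes of microstructures. We do not claim that the other exponents are optimal.

## 3. The cell spaces

We use the following standard facts on Lipschitz domains (see [Pi, MMT]). Elements of $H^1(Y)$, $H^1(\Sigma)$ and $H(\operatorname{curl},Y)$ extend to $\mathbb T$ in the same class. The spaces $H^1_0(Y)$ and $H_0(\operatorname{curl},Y)$ consist of the elements of $H^1(\mathbb T)$ and $H(\operatorname{curl},\mathbb T)$ that vanish in $\Sigma$. The spaces $\mathcal E$ and $\mathcal H$ are finite dimensional, and in $L^2(Y)$ there are orthogonal decompositions
$$\begin{aligned}
\{u=0\text{ in }\Sigma,\ \operatorname{curl}u=0\text{ in }\mathbb T\}&=\mathcal E\oplus\nabla H^1_0(Y),\\
\{u=0\text{ in }\Sigma,\ \operatorname{div}u=0\text{ in }\mathbb T\}&=\mathcal H\oplus\operatorname{curl}H_0(\operatorname{curl},Y),\\
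\{\operatorname{curl}u=0\text{ in }Y\}&=\mathcal H\oplus\nabla H^1(Y),\\
\{\operatorname{div}u=0\text{ in }Y\}&=\mathcal E\oplus\operatorname{curl}H(\operatorname{curl},Y).
\end{aligned}\tag{4}$$
Since $\Sigma\neq\emptyset$, neither $\mathcal E$ nor $\mathcal H$ contains a nonzero constant.

**Collapsing the conductors.** The sets $\overline\Sigma_i$ have disjoint connected neighbourhoods $U_i$ whose loops can be deformed into $\Sigma_i$. On one component of the lift of $U_i$, the function $y-\pi_iy$ is invariant under the lattice translations that preserve this component. It therefore descends to $U_i$.

Choose $\varphi_i\in C_c^\infty(U_i)$ with $\varphi_i=1$ near $\overline\Sigma_i$. Cutting off the functions $y-\pi_iy$, we obtain $p\in C^\infty(\mathbb T;\mathbb R^3)$ such that
$$M:=\mathrm{Id}-Dp=\pi_i\quad\text{near }\operatorname{supp}\varphi_i .\tag{5}$$
Define
$$\begin{aligned}
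\mathsf e^\circ(E,c)&=M^TE+\sum c_i\nabla\varphi_i,&\qquad\mathsf e&=P_{\mathcal E}\mathsf e^\circ,\\
\mathsf b^\circ(B,g)&=(\operatorname{adj}M)B+\sum g_i\times\nabla\varphi_i,&\qquad\mathsf b&=P_{\mathcal H}\mathsf b^\circ .
\end{aligned}\tag{6}$$

**Proof of Proposition 1.** We have $M^T\xi=\xi-\nabla(p\cdot\xi)$ and $(\operatorname{adj}M)(\xi\times E)=M^T\xi\times M^TE$. Hence $\mathsf e^\circ$ is curl-free with mean $E$, and $\mathsf b^\circ$ is divergence-free with mean $B$. Both vanish near $\overline\Sigma$ by (5). By (4),
$$\mathsf e=\mathsf e^\circ+\nabla\theta,\qquad\mathsf b=\mathsf b^\circ+\operatorname{curl}w,\tag{7}$$
with $\theta\in H^1_0(Y)$ linear in $(E,c)$ and $w\in H_0(\operatorname{curl},Y)$ linear in $(B,g)$. This gives the two formulas for the means.

Let $e\in\mathcal E$ and write $e=E+\nabla\Theta$ with $\Theta$ periodic. Integrating $\nabla\Theta=-E$ along loops in $\Sigma$ gives $E\in V^\perp$. Then $e-M^TE$ is the gradient of a periodic function that equals a constant $c_i$ on each $\Sigma_i$. Normalize it so that $c_1=0$. It follows that $e-\mathsf e^\circ(E,c)\in\nabla H^1_0(Y)$, so $e=\mathsf e(E,c)$.

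If $\mathsf e(E,c)=0$, then $E=0$ and $\sum c_i\varphi_i+\theta$ is constant, so $c=0$. Thus $\mathsf e$ is an isomorphism.

By (5), $\mathsf b^\circ(\xi\times E,(c_i\pi_i\xi)_i)=M^T\xi\times\mathsf e^\circ$. Moreover,
$$\xi\times\mathsf e-M^T\xi\times\mathsf e^\circ=\operatorname{curl}\big((p\cdot\xi)\mathsf e^\circ-\theta\xi\big)\in\operatorname{curl}H_0(\operatorname{curl},Y).$$
This proves the third formula.

If $\mathsf b(B,g)=0$, then $B=0$ and $\sum\varphi_ig_i-w$ is curl-free on $\mathbb T$. So it equals $a+\nabla\Theta$ with $a$ constant and $\Theta$ periodic. Integrating along loops in $\Sigma_i$ gives $g_i=\pi_ia$.

Conversely, if $g_i=\pi_ia$, then $\mathsf b^\circ(0,g)=\operatorname{curl}(M^Ta-\sum\varphi_ig_i)$. The field in brackets vanishes near $\overline\Sigma$, so $\mathsf b(0,g)=0$. ∎

We record some consequences. Let $\Pi$ be the orthogonal projection of $L^2(\Omega\times\mathbb T)$ onto $\mathbf H$. For $e\in\mathbf D$ and $\phi\in C_c^\infty(\Omega)$,
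$$\langle\mathcal Ce\rangle=\operatorname{curl}\langle e\rangle,\qquad\mathcal C(\phi e)=\phi\,\mathcal Ce+\Pi(\nabla\phi\times e).\tag{8}$$
If $\Sigma$ is dominated, then $\mathsf b$ is injective on $\{g_1=0\}$, because $\pi_1a=0$ implies $\pi_ia=0$ for all $i$.

We also use the orthogonal projection $\mathcal A$ defined by $\mathcal Au=u$ on $R$ and $\mathcal Au=\langle u\rangle$ off $R$.

## 4. Proof of Theorem 2

We write $u^\eta(x)=u(x,x/\eta)$.

**Shifted mollification.** Fix $L\ge2$ larger than $\sup|p|$ and than the ranges of the kernels in Lemma 6 below, which depend only on $\Sigma$. Put $\Lambda=L_0+L+2$.

Since $R$ is Lipschitz, we can cover $\overline R$ by finitely many balls $B_j$ with $2B_j\Subset\Omega$, and choose vectors $t_j$, so that for small $\delta$ and all $x\in2B_j$,
$$\begin{aligned}
\operatorname{dist}(x,R)\le\Lambda\delta&\ \Longrightarrow\ B(x+\delta t_j,\delta)\subset R,\\
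\operatorname{dist}(x,R^c)\le\Lambda\delta&\ \Longrightarrow\ B(x-\delta t_j,\delta)\cap\overline R=\emptyset .
\end{aligned}\tag{9}$$
In a boundary chart, $t_j$ is a long inward vector along the axis of the chart.

Fix real $\chi_j\in C_c^\infty(B_j)$ such that $\chi=\sum\chi_j$ equals $1$ near $\overline R$. Let $\rho\in C_c^\infty(B(0,1))$ be a standard mollifier. For $u$ supported in $B_j$, set
$$u^\pm_\delta(x)=(\rho_\delta*u)(x\pm\delta t_j),$$
where the convolution is in $x$.

If $\psi\in\mathbf D$ is supported in $B_j$, then $\psi_\delta^+\in C_c^\infty(\Omega;\mathcal E\oplus\mathbb C^3)$. By (8) and (9),
$$\begin{gathered}
\psi_\delta^+\in\mathcal E\ \text{ and }\ P_{\mathcal H}\operatorname{curl}_x\psi^+_\delta=(\mathcal C\psi)^+_\delta\quad\text{where }\operatorname{dist}(x,R)\le\Lambda\delta,\\
\operatorname{curl}\langle\psi_\delta^+\rangle=\langle(\mathcal C\psi)_\delta^+\rangle\quad\text{everywhere.}
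\end{gathered}\tag{10}$$

**Part (b).** By Proposition 1, system (3) says exactly that
$$(h,\operatorname{curl}_x\psi)=(ze+f,\psi)\quad\text{for all }\psi\in C_c^\infty(\Omega;\mathcal E)+C_c^\infty(\Omega\setminus\overline R;\mathbb C^3).\tag{11}$$
For such $\psi$ we have $\mathcal A\psi\in\mathbf D_c$ and $\mathcal C\mathcal A\psi=\Pi\operatorname{curl}_x\psi$. So (2) implies (11).

Conversely, assume (11), and let $\psi\in\mathbf D_c$ be supported in $B_j$. By (10), $\psi_\delta^+$ is admissible in (11), and
$$(h,(\mathcal C\psi)^+_\delta)=(ze+f,\psi_\delta^+).$$
Let $\delta\to0$. If $\psi$ vanishes near $\overline R$, use ordinary mollification instead. The decomposition $\psi=\sum\chi_j\psi+(1-\chi)\psi$ gives (2).

**Part (a).** By two-scale compactness [Al], a subsequence has limits $e$ and $h$. We have $\operatorname{div}H_\eta=0$ in $\Omega$ and $\operatorname{div}(zE_\eta+f)=0$ in $\Omega_\eta$.

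Test these equations and (1) with $\eta\vartheta(x)\phi(x/\eta)$, where $\phi$ is smooth and periodic. For the equations that hold only in $\Omega_\eta$, take $\phi$ supported in $Y$ when $\vartheta$ is supported in $R$. In the limit, $e(x,\cdot)\in\mathcal E$ and $h(x,\cdot)\in\mathcal H$ for $x\in R$. Off $\overline R$, both fields are curl-free and divergence-free on $\mathbb T$, hence constant in $y$. Also $\operatorname{curl}\langle e\rangle=\langle h\rangle$ in $\Omega$.

Let $k\in\mathcal H$, and let $\tilde k\in H(\operatorname{curl},\mathbb T)$ extend $k|_Y$. Let $\vartheta\in C_c^\infty(R)$. For small $\eta$ we have $\vartheta E_\eta\cdot(\operatorname{curl}\tilde k)^\eta=0$, because $E_\eta$ vanishes in the metal and $\operatorname{curl}\tilde k$ vanishes in $Y$. Therefore
$$\int H_\eta\cdot\vartheta k^\eta=\int E_\eta\cdot(\nabla\vartheta\times k^\eta).$$
In the limit this gives $h=P_{\mathcal H}\operatorname{curl}_xe$ in $R$. Thus $e\in\mathbf D$ and $h=\mathcal Ce$.

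Finally, for $\psi$ as in (11), we have $\psi^\eta\in H_0(\operatorname{curl},\Omega_\eta)$ and $\operatorname{curl}\psi^\eta=(\operatorname{curl}_x\psi)^\eta$. Testing (1) with $\psi^\eta$ and passing to the limit gives (11).

**Part (c).** For $z\notin[0,\infty)$ there is $c_z>0$ such that
$$|a-zb|\ge c_z(a+b)\qquad\text{for all }a,b\ge0.\tag{12}$$
The space $\mathbf D_0$ is a Hilbert space in the graph norm of $\mathcal C$. The splitting $\psi=\chi\psi+(1-\chi)\psi$ shows that $\mathbf D_c$ is dense in it.

The Lax–Milgram lemma now gives unique solutions of both problems. They are holomorphic in $z$, with bounds that are uniform in $\eta$ and locally uniform in $z$. The limits in (a) belong to $\mathbf D_0$, so the whole family converges. Moreover,
$$\|H_\eta\|^2-z\|E_\eta\|^2=(f,E_\eta)\to(f,e)=\|h\|^2-z\|e\|^2 .$$
Lower semicontinuity of the two norms and (12) give their convergence. ∎

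## 5. Two recovery constructions

We now approximate the electric and magnetic limit fields separately. The difficulty is that the limit system controls only certain combinations of derivatives, and the constructions must respect this.

Throughout this section $\delta=\eta^\beta$, so $\eta\le\delta$. A term is *small* if its $L^2(\Omega_\eta)$ norm is $O(\delta^s)$. We write $\equiv$ for equality up to small terms. Every linear map between finite-dimensional spaces is fixed independently of $x$ and $\eta$.

### 5.1 Preliminary estimates

Let $\Gamma_r=\{x:\operatorname{dist}(x,\partial R)<r\}$. If $u\in B^s$ has compact support and belongs to $\mathbf E$ or $\mathbf H$, then
$$\|u\|_{L^2(\Gamma_r\times\mathbb T)}\le Cr^s .\tag{13}$$
To see this, note that $|a|+\|k\|\le C\|k-a\|$ in $L^2(\mathbb T)$ whenever $a$ is constant and $k$ vanishes in $\Sigma$. For $x\in\Gamma_r\cap B_j$, by (9), one of the points $x\pm rt_j$ lies on the other side of $\partial R$. Hence
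$$\|u(x)\|\le C\sum_\pm\|u(x\pm rt_j)-u(x)\|,$$
and (13) follows by integration. In particular, $1_{R^c}u\in B^s$.

Put $u^*(x)=\sup_{|x'-x|\le L\eta}\|u(x')\|$. Let $u\in B^s$ be supported in $B_j$, with values in a finite-dimensional subspace of $L^2(\mathbb T)$. Let $u_\delta=u_\delta^\pm$ and let $F\in L^2(\mathbb T)$ be fixed. Then
$$\|F^\eta u_\delta^*\|\le C,\qquad\|F^\eta(\nabla^ku_\delta)^*\|\le C\delta^{s-k}\ \ (k\ge1),\qquad(u_\delta)^\eta\equiv S_\eta u .\tag{14}$$
The first two bounds follow from $\|\nabla^ku_\delta\|\le C\delta^{s-k}$ and the embedding $H^2\subset L^\infty$ on cubes of size comparable to $\eta$. For the third, compare both sides with $S_\eta u_\delta$, using the second bound and $\|u_\delta-u\|\le C\delta^s$.

We also have $\|u_\delta(x)\|^2\le C\delta^{-3}\int_{B(x,C\delta)}\|u\|^2$. If $u$ belongs to $\mathbf E$ or $\mathbf H$, this and (13) give, for every fixed $A$,
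$$\|F^\eta u_\delta^*\|_{L^2(\Gamma_{A\delta})}\le C\delta^s .\tag{15}$$

### 5.2 The electric field

**Proposition 5.** *Let $e\in\mathbf D$ be supported in $B_j$, with $e,\mathcal Ce\in B^s$. Then there is $v\in H_0(\operatorname{curl},\Omega_\eta)$ with $v\equiv S_\eta e$ and $\operatorname{curl}v\equiv S_\eta\mathcal Ce$.*

*Proof.* Put $e_\delta=e_\delta^+$, $h_\delta=(\mathcal Ce)^+_\delta$, $E=\langle e_\delta\rangle$ and $B=\operatorname{curl}E=\langle h_\delta\rangle$. Where $\operatorname{dist}(x,R)\le\Lambda\delta$, (10) gives
$$e_\delta=\mathsf e(E,c),\qquad h_\delta=\mathsf b(B,g),\qquad g_i=\pi_i\nabla c_i .$$
Let $\theta(x,y)$ and $w(x,y)$ be the corresponding functions in (7).

Choose a smooth cutoff $\zeta$ that equals $1$ where $\operatorname{dist}(x,R)\le\delta$, is supported where $\operatorname{dist}(x,R)<2\delta$, and satisfies $|\nabla\zeta|\le C/\delta$. Put
$$\Phi(x)=x-\eta p^\eta(x),\qquad\Phi_\zeta(x)=x-\eta\zeta(x)p^\eta(x).$$
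Both maps move points by at most $L\eta$ and have uniformly bounded derivatives. Define
$$v=(D\Phi_\zeta)^T(E\circ\Phi_\zeta)+\sum_i(c_i\circ\Phi)\,\nabla(\eta\zeta\varphi_i^\eta)+\nabla(\eta\zeta\theta^\eta)+\eta\zeta w^\eta .$$

The first two terms are smooth. They vanish near $\Sigma_\eta$: near the part coming from $\overline\Sigma_i$ we have $\zeta=1$, $D\Phi_\zeta=\pi_i$ and $E\circ\Phi_\zeta\in V^\perp$, and all the cutoffs $\varphi_k^\eta$ are constant. The last two terms lie in $H_0(\operatorname{curl},\Omega_\eta)$ by the boundary conditions on $\theta$ and $w$. So $v$ is admissible.

By (5), $\nabla(c_i\circ\Phi)=g_i\circ\Phi$ on $\operatorname{supp}\varphi_i^\eta$. Hence, exactly,
$$\operatorname{curl}v=(\operatorname{adj}D\Phi_\zeta)(B\circ\Phi_\zeta)+\sum_i(g_i\circ\Phi)\times\nabla(\eta\zeta\varphi_i^\eta)+\operatorname{curl}(\eta\zeta w^\eta).$$

We claim that on $\operatorname{supp}\zeta$ the quantities
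$$\eta g^*,\qquad\eta(\nabla g)^*,\qquad\eta|\nabla\zeta|\,g^*\tag{16}$$
are small, even after multiplication by $F^\eta$ for a fixed $F\in L^2(\mathbb T)$.

- If $\Sigma$ is dominated, $g$ is a linear function of $h_\delta$, because $g_1=0$. The claim follows from (14) and (15).
- Otherwise $\eta=\delta^2$, and $g$ is a linear function of $\nabla e_\delta$. By (14), all three norms are at most $C\eta\delta^{s-2}=C\delta^s$.

The analogues of (16) with $E$, $c$ or $B$ in place of $g$ are small by (14) and (15).

We may therefore remove the compositions with $\Phi$ and $\Phi_\zeta$ in the formulas for $v$ and $\operatorname{curl}v$. After expanding the derivatives, we may also drop every term that retains a factor $\eta$. Where $\zeta$ is not locally constant, the first terms of $v$ and $\operatorname{curl}v$ are small by (15). We obtain
$$\begin{aligned}
v&\equiv(1-\zeta)E+\zeta\big(\mathsf e^\circ(E,c)+\nabla_y\theta\big)^\eta=(1-\zeta)E+\zeta e_\delta^\eta,\\
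\operatorname{curl}v&\equiv(1-\zeta)B+\zeta\big(\mathsf b^\circ(B,g)+\operatorname{curl}_yw\big)^\eta=(1-\zeta)B+\zeta h_\delta^\eta .
\end{aligned}$$
Finally, $(1-\zeta)(E-e_\delta^\eta)$ and $(1-\zeta)(B-h_\delta^\eta)$ are supported in $\Gamma_{C\delta}$, so they are small by (15). The last part of (14) completes the proof. ∎

### 5.3 Moving currents into the metal

Call an operator *local periodic* if it has a smooth kernel $k(y,y')$ that vanishes for large $|y-y'|$ and satisfies $k(y+n,y'+n)=k(y,y')$ for $n\in\mathbb Z^3$. For such an operator $K$, put $K^\eta u(x)=[K(u(\eta\,\cdot))](x/\eta)$. The kernel is bounded and has bounded range, so
$$\|K^\eta u\|\le C\|u\|,\qquad\|K^\eta u-(K1)^\eta u\|\le C\eta\|\nabla u\| .\tag{17}$$

Choose a point $y_i$ in the lift of each $\Sigma_i$. Choose finitely many smooth paths $\gamma_l$ in the lift of $\Sigma_{i(l)}$, running from $y_{i(l)}$ to $y_{i(l)}+\lambda_l$ with $\lambda_l\in\mathbb Z^3$, whose projections generate the fundamental groups of all the $\Sigma_i$. The vectors $\lambda_l$ with $i(l)=i$ span $V_i$.

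**Lemma 6.** *There are $\mu\in C_c^\infty(\mathbb R^3)$ with $\int\mu=1$ and local periodic operators $Q_i,L_i,T_l,K_l$, acting on scalar functions, such that*
$$\operatorname{div}L_iu=Q_iu-\mu*u,\qquad\operatorname{curl}K_lu=T_lu-\lambda_l\,(\mu*u)-L_{i(l)}\partial_{\lambda_l}u .\tag{18}$$
*The function $Q_iu$ is supported in $\Sigma_i$, and $\langle Q_i1\rangle=1$. The field $T_lu$ is supported in $\Sigma$, and $\langle A\cdot T_l1\rangle=\int_{\gamma_l}A$ for every periodic field $A$ that is smooth and curl-free in $\Sigma$.*

*Proof.* Let $\sigma$ be a mollifier with sufficiently small support. Put
$$m_i=\sigma(\cdot-y_i),\qquad\tau_l=\int\sigma(\cdot-\gamma_l(r))\,\gamma_l'(r)\,dr .$$
Then $\operatorname{div}\tau_l=m_{i(l)}-m_{i(l)}(\cdot-\lambda_l)$.

Let $\mu$ be the convolution of $\rho*1_{[0,1]^3}$ with the uniform probability measures on all the segments $[0,\lambda_l]$. This is a smoothed box spline. Let $\mu_l$ be the same convolution with the $l$-th segment omitted. Then
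$$\sum_{n\in\mathbb Z^3}\mu(n-\cdot)=1,\qquad\partial_{\lambda_l}\mu=\mu_l-\mu_l(\cdot-\lambda_l).$$
Define
$$Q_iu=\sum_n(\mu*u)(n)\,m_i(\cdot-n),\qquad T_lu=\sum_n(\mu_l*u)(n)\,\tau_l(\cdot-n).$$
These operators have the stated support and mean properties. Summation by parts gives $\operatorname{div}T_lu=Q_{i(l)}\partial_{\lambda_l}u$.

On smooth forms compactly supported in a ball, there are continuous linear right inverses of $\operatorname{div}$ on functions of mean zero, and of $\operatorname{curl}$ on divergence-free fields [CM].

For each $y'$, the kernel of $Q_i-\mu*$ has integral zero in $y$. Apply the first right inverse in the variable $y-y'$. This yields a local periodic operator $L_i$ satisfying the first identity in (18).

The right side of the second identity is then a local periodic operator whose kernel is divergence-free in $y$. The second right inverse yields $K_l$. ∎

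For $a\in\mathbb C^3$ and numbers $I_l$ with $\sum_lI_l\lambda_l=0$, put
$$k(a,I)=a+\sum_lI_lK_l1,\qquad j_i=\sum_{i(l)=i}I_l\lambda_l .$$
By (18), $\operatorname{curl}k(a,I)=\sum I_lT_l1$, which vanishes in $Y$.

**Lemma 7.** *Every $h\in\mathcal H$ equals $k(a,I)+\nabla\theta$ in $Y$, for some such $(a,I)$ and some $\theta\in H^1(\mathbb T)$. Moreover, for $e'\in\mathcal E$ and $\xi\in\mathbb R^3$,*
$$\langle h\cdot(\xi\times e')\rangle=a\cdot(\xi\times\langle e'\rangle)+\sum_i(\xi\cdot j_i)\,\langle L_i1\cdot e'\rangle .\tag{19}$$

*Proof.* By (4), the first claim follows once we show that any $h\in\mathcal H$ orthogonal to all $k(a,I)$ vanishes.

Such an $h$ has mean zero. So $h=\operatorname{curl}A$ with $A\in H^1(\mathbb T)$ and $\operatorname{div}A=0$. In $\Sigma$ the field $A$ is smooth and curl-free. Orthogonality gives $\sum I_l\int_{\gamma_l}A=0$ whenever $\sum I_l\lambda_l=0$. Hence there is a vector $a'$ with $\int_{\gamma_l}A=a'\cdot\lambda_l$ for all $l$.

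It follows that $A-a'=\nabla\Theta$ in $\Sigma$ for some $\Theta\in H^1(\mathbb T)$. Then $h=\operatorname{curl}(A-a'-\nabla\Theta)$ lies in $\operatorname{curl}H_0(\operatorname{curl},Y)$, so $h=0$ by (4).

To prove (19), insert $u(y)=\xi\cdot y$ in (18). We have $K_lu=uK_l1+P$ with $P$ periodic, and $\mu*u=u+C_\xi$ with $C_\xi$ constant. Since $\operatorname{curl}K_l1=-\lambda_l$ in $Y$, we get
$$\xi\times K_l1=-\operatorname{curl}P-C_\xi\lambda_l-(\xi\cdot\lambda_l)L_{i(l)}1\quad\text{in }Y .$$
The first two terms on the right are orthogonal to $\mathcal E$. Thus
$$\langle K_l1\cdot(\xi\times e')\rangle=(\xi\cdot\lambda_l)\langle L_{i(l)}1\cdot e'\rangle .$$
The term $\nabla\theta$ does not contribute to (19), because $\xi\times e'$ is divergence-free on $\mathbb T$. ∎

### 5.4 The magnetic field

Let $\mathcal F$ be the span of $\mathcal E$, $\mathbb C^3$ and the fields $\xi\times k$ with $\xi\in\mathbb C^3$, $k\in\mathcal H$. It is finite dimensional, and its elements are divergence-free in $Y$.

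**Proposition 8.** *Let $h\in\mathbf H$ and $G=\mathcal AG\in L^2(\Omega;\mathcal F)$ be supported in $B_j$ and belong to $B^s$. Suppose that $(h,\mathcal C\psi)=(G,\psi)$ for all $\psi\in\mathbf D_c$. Then there is $u\in H(\operatorname{curl},\Omega)$ with $u\equiv S_\eta h$ and $\operatorname{curl}u\equiv S_\eta G$.*

*Proof.* Choose $(a,I,\theta)$ in Lemma 7 linearly on $\mathcal H$. Extend this choice to $\mathcal H\oplus\mathbb C^3$ by assigning $(a,0,0)$ to a constant $a$. Apply it pointwise to $h_\delta=h_\delta^-$, and let $G_\delta=G_\delta^-$.

Put $\varrho_i=\operatorname{div}j_i$, so that $\sum\varrho_i=0$. Let $O=\{x:\operatorname{dist}(x,R^c)<\Lambda\delta\}$. Off $\overline R$ we have $\operatorname{curl}h=G$. Hence, by (9),
$$I=0,\qquad\theta=0,\qquad G_\delta=\operatorname{curl}a\qquad\text{in }O.\tag{20}$$

*Step 1: the macroscopic equations.* Test the hypothesis with $\mathcal A(\vartheta(x)e'(y))$, use (19), and mollify. This gives, at every $x$,
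$$\Big\langle\Big(\operatorname{curl}a-\sum_i\varrho_iL_i1-G_\delta\Big)\cdot e'\Big\rangle=0\qquad\text{for all }e'\in\mathcal E.\tag{21}$$

Take $e'=\mathsf e(0,c)=\nabla\Theta$, where $\Theta=c_i$ on $\Sigma_i$. By (18), $\langle L_i1\cdot\nabla\Theta\rangle=\langle\Theta\rangle-c_i$. So (21) reads $\sum\varrho_ic_i=\langle G_\delta\cdot e'\rangle$. Together with $\sum\varrho_i=0$, this shows that every $\varrho_i$ is a linear function of $G_\delta$.

Taking $e'=\mathsf e(E,0)$, we see that the vector
$$d:=P_{V^\perp}\operatorname{curl}a+P_V\langle G_\delta\rangle$$
is also a linear function of $G_\delta$.

The remainder $X=\operatorname{curl}a-d$ takes values in $V$ and vanishes in $O$. Write $X=\sum_lr_l\lambda_l$ with $r_l$ linear in $X$. If $\Sigma$ is dominated, use only loops with $i(l)=1$.

Put $G'=d-\sum\varrho_iL_i1$. This field is divergence-free in $Y$, since $\operatorname{div}L_i1=-1$ there. By (21) and $V\perp\mathcal E$, the difference $G_\delta-G'$ is orthogonal to $\mathcal E$. By (4),
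$$G_\delta-G'=\operatorname{curl}_yw\quad\text{in }Y,$$
with $w(x,\cdot)\in H(\operatorname{curl},\mathbb T)$ linear in $G_\delta-G'$. Thus $w$ is linear in $G_\delta$, and it vanishes in $O$.

*Step 2: the construction.* With $\mu_\eta=\eta^{-3}\mu(\cdot/\eta)$, define
$$u=\mu_\eta*a+\sum_lK_l^\eta(I_l+\eta r_l)+\eta\nabla(\theta^\eta)+\eta w^\eta .$$
Every $x\in\Omega_\eta$ satisfies $x/\eta\in Y$ or $x\in O$. So (14), (17) and (20) give
$$u\equiv\big(k(a,I)+\nabla_y\theta\big)^\eta=h_\delta^\eta\quad\text{on }\Omega_\eta.$$

The fields $T_l^\eta(I_l+\eta r_l)$ are supported in $\Sigma_\eta$, because $I$ and $r$ vanish in $O$ and $\Lambda\ge L_0+L$. We now use (18), together with $\sum I_l\lambda_l=0$ and $\sum r_l\lambda_l=X$. On $\Omega_\eta$ this gives the exact identity
$$\operatorname{curl}u=\mu_\eta*d-\sum_iL_i^\eta\varrho_i+(\operatorname{curl}_yw)^\eta+\eta(\operatorname{curl}_xw)^\eta-\eta\sum_lL^\eta_{i(l)}\partial_{\lambda_l}r_l .$$
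The functions $d$, $\varrho_i$ and $w$ are linear in $G_\delta$. By (14) and (17), the sum of the first four terms is therefore $\equiv G_\delta^\eta$.

It remains to bound the last term.

- If $\Sigma$ is dominated, it equals $-\eta L_1^\eta\operatorname{div}X=\eta L_1^\eta\operatorname{div}d$. Its norm is at most $C\eta\delta^{s-1}$.
- Otherwise its norm is at most $C\eta(\|\nabla^2h_\delta\|+\|\nabla G_\delta\|)\le C\eta\delta^{s-2}$.

In both cases it is small. The last part of (14) completes the proof. ∎

## 6. Proof of Theorem 3

In $\Omega\setminus\overline R$, the curls and divergences of $e$ and $h$ are locally square integrable. Hence $e,h\in H^1_{\rm loc}(\Omega\setminus\overline R)$.

### 6.1 Part (a)

By (2) and (8), for real $\phi\in C_c^\infty(\Omega)$,
$$(\phi h,\mathcal C\psi)=\big(\phi(ze+f)+\nabla\phi\times h,\ \psi\big)\qquad\text{for all }\psi\in\mathbf D_c.\tag{22}$$
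The field $\Pi(\nabla\phi\times e)$ is obtained from $e$ by a linear map on $\mathcal E\oplus\mathbb C^3$ that depends smoothly on $x$. It therefore belongs to $B^s$.

We can thus apply Proposition 5 to $\chi_je$ and Proposition 8 to $\chi_jh$. Call the resulting fields $v_j$ and $u_j$, and put
$$v=(1-\chi)e+\sum v_j,\qquad u=(1-\chi)h+\sum u_j .$$
If $F\in B^s$ is independent of $y$, then $S_\eta F\equiv F$. Apply this to $\chi f$, $\nabla\chi\times e$, $\nabla\chi\times h$, $1_{R^c}\chi e$ and $1_{R^c}\chi h$. We obtain
$$v\equiv1_{R^c}e+S_\eta(1_Re),\qquad\operatorname{curl}v\equiv u\equiv1_{R^c}h+S_\eta(1_Rh),\qquad\operatorname{curl}u\equiv zv+f .$$
For $\psi=E_\eta-v\in H_0(\operatorname{curl},\Omega_\eta)$, equation (1) gives
$$\|\operatorname{curl}\psi\|^2-z\|\psi\|^2=(zv+f-\operatorname{curl}u,\psi)+(u-\operatorname{curl}v,\operatorname{curl}\psi).$$
By (12), $\|\psi\|_{H(\operatorname{curl})}\le C\delta^s$. All fields in the definition of $\operatorname{Err}$ vanish almost everywhere on $\Sigma_\eta$. Hence $\operatorname{Err}(\eta)\le C\delta^s=C\eta^{\beta s}$. ∎

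### 6.2 Regularity of the limit

The next argument adapts Savaré's method of one-sided difference quotients [Sa]. It uses no ellipticity.

**Proposition 9.** *Let $z=-\lambda<0$.*

*(i) If $R$ is star-shaped with respect to a ball, then $e,h\in B^{1/2}_{\rm loc}$.*

*(ii) For every Lipschitz $R$ and $0<s<\frac12$, there is $\lambda_0$, independent of $f$, such that $e,h\in B^s_{\rm loc}$ for $\lambda\ge\lambda_0$.*

*The bounds are locally uniform in $\lambda$.*

*Proof.* Write $\mathcal U\psi=(\sqrt\lambda\,\psi,\mathcal C\psi)$. By (8) and (22),
$$(\mathcal U(\phi e),\mathcal U\psi)=(\phi f,\psi)+(\nabla\phi\times h,\psi)+(\Pi(\nabla\phi\times e),\mathcal C\psi).\tag{23}$$

(i) Take $\phi=\chi$, and put $\tilde e=\chi e$ and $U=\mathcal U\tilde e$. The right side of (23) equals $(\chi f+f_1,\psi)$, where
$$f_1=\nabla\chi\times h+\operatorname{curl}(\nabla\chi\times e)$$
belongs to $L^2$ and has compact support in $\Omega\setminus\overline R$.

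Let $x_1$ be a point of the ball and let $\Psi(x)=x_1+(1-r)(x-x_1)$, with $r>0$ small. Since $\Psi(R)\subset R$, the field $\psi=\mathcal A(\tilde e\circ\Psi)$ belongs to $\mathbf D_c$. By (8),
$$\mathcal C\psi=(1-r)\,\mathcal A\big((\mathcal C\tilde e)\circ\Psi\big).$$
Use $\mathcal AU=U$ and test (23) with $\tilde e-\psi$. This gives
$$\begin{aligned}
\|U\circ\Psi-U\|^2&=2\operatorname{Re}(U,U-U\circ\Psi)+O(r)\\
&=2\operatorname{Re}(\chi f+f_1,\ \tilde e-\tilde e\circ\Psi)+O(r)=O(r).
\end{aligned}$$
In the last step we move the dilation onto $\chi f\in H^1$, and use that $\tilde e$ is $H^1$ near $\operatorname{supp}f_1$.

The bound is uniform in $x_1$. The maps $\Psi$ for two centres $x_1,x_2$ differ by the translation $r(x_1-x_2)$. Hence $\omega_U(r)^2\le Cr$, which proves (i).

(ii) Let $\lambda\ge1$. Here $C$ denotes constants independent of $\lambda$ and $f$, and $C'$ denotes constants that may depend on them. Put
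$$U_j=\mathcal U(\chi_je),\qquad F_j=\big(\nabla\chi_j\times h,\ \sqrt\lambda\,\Pi(\nabla\chi_j\times e)\big),\qquad m=\sum_j\omega_{U_j}.$$
Near $\overline R$ we have $\sum U_j=(\sqrt\lambda e,h)$, and elsewhere the fields are locally $H^1$. Therefore
$$\omega_{F_j}(r)\le Cm(r)+C'\min(r,1).$$

For small $r$ and $t\in B(rt_j,r)$, the field $\mathcal A((\chi_je)(\cdot+t))$ belongs to $\mathbf D_c$ by (9). Its image under $\mathcal U$ is $\mathcal A(U_j(\cdot+t))$. As in (i), equation (23) gives
$$\|U_j(\cdot+t)-U_j\|^2\le C'r+2\lambda^{-1/2}\,\big|(F_j,U_j-U_j(\cdot+t))\big| .$$
Plancherel's theorem gives $\int_{|\xi|\ge1/r}\|\hat u\|^2\le C\omega_u(r)^2$ for every $u$. Splitting the frequencies $|\xi|<1/r$ dyadically, we obtain
$$\big|(F_j,U_j-U_j(\cdot+t))\big|\le C\sum_{k\ge0}2^{-k}\,\omega_{F_j}(2^kr)\,\omega_{U_j}(2^kr).$$
Every vector of length less than $r$ is a difference of two admissible translations $t$. Hence, for small $r$,
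$$m(r)^2\le C'r+C\lambda^{-1/2}\sum_{k\ge0}2^{-k}m(2^kr)^2 .$$
Since $m$ is bounded, $A_\epsilon=\sup_{r\ge\epsilon}r^{-2s}m(r)^2$ is finite. It satisfies
$$A_\epsilon\le C'+\frac{C\lambda^{-1/2}}{1-2^{2s-1}}\,A_\epsilon .$$
For large $\lambda$, absorb the last term and let $\epsilon\to0$. ∎

### 6.3 Parts (b) and (c)

Proposition 9(i) and part (a) give (c) for $z<0$.

Let $\mathcal R_\eta(z)$ be the pair of differences in the definition of $\operatorname{Err}$. It is a holomorphic $L^2$-valued function on $\mathbb C\setminus[0,\infty)$, so $\log\|\mathcal R_\eta\|$ is subharmonic. It is bounded uniformly in $\eta$ on
$$O_\epsilon=\{z:\ \epsilon<|z|<1/\epsilon,\ |\arg z|>\epsilon\}.$$
Suppose that $\|\mathcal R_\eta\|\le C\eta^{\beta s}$ on a compact interval $I\subset[-1/\epsilon,-\epsilon]$. The two-constants theorem [Ra] gives
$$\|\mathcal R_\eta(z)\|\le C\eta^{\beta s\,\vartheta(z)},$$
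where $\vartheta(z)>0$ is the harmonic measure of $I$ in $O_\epsilon\setminus I$.

For (b), use Proposition 9(ii) with $s=\frac14$ and $I=[-\lambda_0-1,-\lambda_0]$, and take $\epsilon$ small.

For (c), take $s=\frac12$ and $I=[-1/\epsilon,-\epsilon]$. In the coordinate $\log z$, each half of $O_\epsilon\setminus I$ is a rectangle, and these rectangles exhaust a strip of width $\pi$. Hence $\vartheta(z)\to|\arg z|/\pi$ as $\epsilon\to0$. ∎

## 7. Proof of Theorem 4

In both cases $V=\mathbb R^3$. Let $d$ be the signed distance to $\partial R$, positive outside $R$, and let $\nu=\nabla d$.

Choose a real field $F\in C_c^\infty(\Omega)$ with $F=0$ on $\partial R$, such that $K=\operatorname{curl}F\times\nu$ does not vanish identically on $\partial R$. For example, take $d$ times a nonzero tangential field supported near $\partial R$. Put $f=\operatorname{curl}\operatorname{curl}F-zF$.

Every $\psi\in\mathbf D$ satisfies $\langle\psi\rangle=0$ in $R$. So the solution of (2) is
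$$e=1_{R^c}F,\qquad h=1_{R^c}\operatorname{curl}F .$$
These fields belong to $B^{1/2}$, and Theorem 3(a) gives both upper bounds.

For real $v\in C_c^\infty(\Omega)$, define
$$\ell(v)=\int_R(\operatorname{curl}F\cdot\operatorname{curl}v-zF\cdot v)=\int_Rf\cdot v+\int_{\partial R}K\cdot v .$$
These two formulas give $|\ell(\nabla u)|\le C\|u\|_\infty$ and $|\ell(v)|\le C\|v\|_\infty$.

If $v$ is supported in $\Omega_\eta$, then (1) gives $\ell(v)=(H_\eta-h,\operatorname{curl}v)-z(E_\eta-e,v)$. Therefore
$$|\ell(v)|\le C\operatorname{Err}(\eta)\,\|v\|_{H(\operatorname{curl})}.\tag{24}$$

**Part (a).** Take real $\phi\in C_c^\infty(Y)$ with $\langle\phi\rangle=1$, and real $g\in C_c^\infty(\mathbb R)$ with $g(0)=1$. Put $v=\eta\,\phi^\eta g(d/\eta)K$. Then $\|v\|_{H(\operatorname{curl})}\le C\eta^{1/2}$, and
$$\ell(v)=\eta\int_{\partial R}\phi^\eta|K|^2+O(\eta^2)=\eta\int_{\partial R}|K|^2+o(\eta).$$
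For the last equality, expand $\phi$ in its Fourier series and use that the Fourier transform of a smooth density on a sphere tends to zero at infinity. Now (24) gives $\operatorname{Err}(\eta)\ge c\eta^{1/2}$.

**Part (b).** Label the wires so that $\pi_i$ is the projection onto the $i$-th axis. Put $\delta=\eta^{1/2}$.

Let $\tau=\vartheta K$, where $\vartheta\ge0$ is a bump function concentrated near a point of $\partial R$ at which $K\ne0$ and $\nu_1\nu_2\nu_3\ne0$. Choose real $g\in C_c^\infty(\mathbb R)$ with $g(0)=0$ and $g'(0)=1$. Define
$$u_i=\delta^2\,\frac{\tau_i}{\nu_i}\,g(d/\delta),\qquad A=(\partial_1u_1,\partial_2u_2,\partial_3u_3).$$
Then
$$|u_i|\le C\eta,\qquad|\nabla u_i|\le C\delta,\qquad|\nabla A|\le C,\qquad A=\delta\tau\ \text{ on }\partial R .$$
With $\Phi(x)=x-\eta p^\eta(x)$, put
$$v=(M^\eta)^T(A\circ\Phi)-\nabla\sum_i\varphi_i^\eta\,(u_i\circ\Phi).$$
Near the $i$-th family of wires, (5) gives $v=\pi_i(A-\nabla u_i)\circ\Phi=0$. So $v\in C_c^\infty(\Omega_\eta)$.

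Both $v$ and $\operatorname{curl}v=(\operatorname{adj}M^\eta)\big((\operatorname{curl}A)\circ\Phi\big)$ are uniformly bounded and supported in $\Gamma_{C\delta}$. Hence $\|v\|_{H(\operatorname{curl})}\le C\delta^{1/2}$.

Furthermore, $v=A+\nabla u+r$, where
$$u=-\eta p^\eta\cdot A-\sum_i\varphi_i^\eta(u_i\circ\Phi),\qquad r=(M^\eta)^T(A\circ\Phi-A)+\eta(DA)^Tp^\eta .$$
Both $u$ and $r$ are $O(\eta)$ uniformly, and $\int_R|A|=O(\delta^2)$. Thus
$$\ell(v)=\ell(A)+O(\eta)=\delta\int_{\partial R}\vartheta|K|^2+O(\delta^2).$$
By (24), $\operatorname{Err}(\eta)\ge c\delta^{1/2}=c\eta^{1/4}$. ∎

## References

[Al] G. Allaire, Homogenization and two-scale convergence, *SIAM J. Math. Anal.* 23 (1992).

[CM] M. Costabel, A. McIntosh, On Bogovskiĭ and regularized Poincaré integral operators for de Rham complexes on Lipschitz domains, *Math. Z.* 265 (2010).

[LS] R. Lipton, B. Schweizer, Effective Maxwell's equations for perfectly conducting split ring resonators, *Arch. Ration. Mech. Anal.* 229 (2018).

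[MMT] D. Mitrea, M. Mitrea, M. Taylor, Layer potentials, the Hodge Laplacian, and global boundary problems in nonsmooth Riemannian manifolds, *Mem. Amer. Math. Soc.* 150 (2001).

[OSUV] M. Ohlberger, B. Schweizer, M. Urban, B. Verfürth, Mathematical analysis of transmission properties of electromagnetic meta-materials, *Netw. Heterog. Media* 15 (2020), 29–56.

[Pi] R. Picard, An elementary proof for a compact imbedding result in generalized electromagnetic theory, *Math. Z.* 187 (1984).

[PSU] K. H. Poelstra, B. Schweizer, M. Urban, The geometric average of curl-free fields in periodic geometries, *Analysis* (2021), doi:10.1515/anly-2020-0053.

[Ra] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[Sa] G. Savaré, Regularity results for elliptic equations in Lipschitz domains, *J. Funct. Anal.* 152 (1998).

[SF] M. G. Silveirinha, C. A. Fernandes, Nonresonant structured material with extreme effective parameters, *Phys. Rev. B* 78 (2008), 033108.

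[Si] M. G. Silveirinha, Additional boundary conditions for nonconnected wire media, arXiv:0903.5227.

[SSF] J. Shin, J.-T. Shen, S. Fan, Three-dimensional electromagnetic metamaterials that homogenize to uniform non-Maxwellian media, *Phys. Rev. B* 76 (2007), 113101.

[Su] T. A. Suslina, Homogenization of the stationary Maxwell system with periodic coefficients in a bounded domain, arXiv:1810.12294.

[SU] B. Schweizer, M. Urban, Effective Maxwell's equations in general periodic microstructures, arXiv:1703.05518.

[SW1] B. Schweizer, D. Wiedemann, Interface conditions for Maxwell's equations by homogenization of thin inclusions: transmission, reflection or polarization, arXiv:2501.17713.

[SW2] B. Schweizer, D. Wiedemann, Maxwell's equations with thin wires in critical scaling, arXiv:2611.18446.

[ZP] V. V. Zhikov, S. E. Pastukhova, On operator estimates for some problems in homogenization theory, *Russ. J. Math. Phys.* 12 (2005).
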